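\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\FF{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\LG{{\mathbb{LG}}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cU{{\mathcal U}}
\newcommand\ov{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Equidistant Lagrangians: the large families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

An equidistant subspace code is a family of $k$-dimensional subspaces of a vector space over $\FF_q$ any two of which meet in the same dimension $t$. The simplest examples are the \emph{sunflowers}, whose members all contain one fixed $t$-dimensional subspace. It follows from a theorem of Deza~\cite{deza} on set systems that a code with more than roughly $q^{2k-2}$ members is a sunflower. The problem of lowering this bound, and of finding the largest codes, was taken up by Etzion and Raviv~\cite{er} and by Gorla and Ravagnani~\cite{gr}. For $t=1$ there are improvements in~\cite{brsv,bdd}.

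This paper is about codes made of Lagrangian subspaces. Let $V$ be a $2k$-dimensional vector space over $\FF_q$ with a symplectic form $\omega$. The distance between two Lagrangians is
\begin{equation}
d(X,Y):=k-\dim(X\cap Y).
\end{equation}
Given $1\le r\le k$, we call a set $\cF$ of Lagrangians \emph{$r$-equidistant} if $d(X,Y)=r$ for all distinct $X,Y\in\cF$, and we let $M_q(k,r)$ be the largest size of such a set. These sets are the constant distance codes of generators of the polar space $W(2k-1,q)$, and $M_q(k,r)$ is the clique number of the distance-$r$ graph of its dual polar graph. The Lagrangians transverse to a fixed one correspond to symmetric $k\times k$ matrices, with $d$ the rank of the difference. Thus the problem includes that of constant rank-distance sets of symmetric matrices.

What is known depends on the parity of $r$. If $r$ is odd, an eigenvalue inequality of Vanhove~\cite{van} gives $M_q(k,r)\le q^r+1$ (see the computation in~\cite{she}), and sunflowers attain this bound. If $r$ is even that inequality gives nothing. For the Hermitian analogue there are bounds and large examples in even distance by Gow, Lavrauw, Sheekey and Vanhove~\cite{glsv}, and a further bound by Ihringer~\cite{ihr}. Linear spaces of symmetric matrices with restricted ranks were studied by Dumas, Gow and Sheekey~\cite{dgs}. As far as we know, even the order of magnitude of $M_q(k,r)$ was undetermined for even $r$ with $2<r<k$.

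Our main result, Theorem~\ref{thm:main}, describes all large families when $q$ is odd and large compared to $r$. There is a constant $c=c(r)$, independent of $k$, such that for odd $q>c$ an $r$-equidistant family with more than $c\,q^{r-1}$ members belongs to one of three explicit types. The value of $M_q(k,r)$ follows. Let $A_q(k,s)$ be the largest size of a partial $s$-spread of $\FF_q^k$, that is, of a set of $s$-dimensional subspaces pairwise meeting in zero. Then, for odd $q>c(r)$ and every $k\ge r$,
\begin{equation}\label{eq:max}
M_q(k,r)=
\begin{cases}
q^r+1 & \text{if $r$ is odd or $2k<3r$,}\\
q^r+q^{r/2}+2 & \text{if $2k=3r$,}\\
A_q(k,r/2) & \text{if $r$ is even and $2k>3r$.}
\end{cases}
\end{equation}
For odd $r$ the new information is the classification: a family with more than $c\,q^{r-1}$ members is a sunflower. We do not compute $c(r)$, and we prove nothing about small fields. The restriction to odd $q$ is necessary, see Remark~\ref{rmk:even}.

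We mention two consequences. A conjecture attributed to Deza~\cite[Conjecture~1]{er} says that an equidistant subspace code with more than $(q^{k+1}-1)/(q-1)$ members is a sunflower; a counterexample with $q=2$ is given in the same paper. For Lagrangians and odd $q>c(r)$ we prove it, with a bound that is smaller by a factor of about $q$. Secondly, it is an open problem whether dimensional dual hyperovals exist over a field of odd order. Sheekey~\cite{she} showed that none consists of Lagrangians if $k$ is even. We show that the same holds for every $k\ge 2$ once $q$ is odd and large.

The proof is geometric. Incidence of two subspaces is a bilinear condition on their Pl\"ucker vectors, so it passes from $\cF$ to the whole linear section of the Grassmannian spanned by $\cF$. For planes in $\PP^5$ this observation is used by O'Grady~\cite{og}. It places $\cF$ inside a bounded number of irreducible algebraic families of pairwise incident Lagrangians. For each of these we consider the variety $Z$ swept out by the pairwise intersections. An argument in the style of Terracini's lemma shows that $Z$ is tangent to the contact distribution defined by $\omega$, and so $\dim Z\le k$ in odd characteristic. A count of rational points then shows that $Z$ is a linear space whenever the family contains many members of $\cF$.

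In Section~\ref{sec:examples} we describe the three types and show that it is enough to recognize them on a subfamily. Section~\ref{sec:geometry} deals with algebraic families. In Section~\ref{sec:large} we prove the classification, first for fixed $k$ and then uniformly in $k$, and we derive its consequences. The Appendix states the standard facts on varieties of bounded complexity that we need.

\vskip 3mm\noindent
{\bf Notation and conventions:} We always write $t:=k-r$, and $r=2s$ when $r$ is even. We set $[n]:=(q^n-1)/(q-1)$. Orthogonals are taken with respect to $\omega$, and $\LG(V)$ is the Lagrangian Grassmannian. The function $d$ satisfies the triangle inequality. If $I\subset V$ is isotropic and $X$ is Lagrangian, then
\begin{equation}\label{eq:red}
X_I:=\bigl((X\cap I^{\perp})+I\bigr)/I
\end{equation}
is a Lagrangian subspace of the symplectic space $I^{\perp}/I$. A subspace defined over $\FF_q$ and its extension to $\ov{\FF}_q$ are denoted by the same letter.

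\section{Equidistant families}\label{sec:examples}

\subsection{Coordinates around a Lagrangian}

Fix a Lagrangian $C$ and a Lagrangian complement $D$, and identify $C$ with $D^{\vee}$ by $c\mapsto\omega(c,\cdot)$. For a Lagrangian $X$ let $U_X\subset D$ be its projection along $C$. Then
\begin{equation}
X\cap C=\Ann(U_X),\qquad \dim U_X=d(X,C).
\end{equation}
For $u,u'\in U_X$ choose $c\in C$ with $c+u\in X$ and put $b_X(u,u'):=\omega(c,u')$. This does not depend on $c$, and it is symmetric because $X$ is isotropic. We have
\begin{equation}\label{eq:coord}
X=\{c+u\mid u\in U_X,\ c|_{U_X}=b_X(u,\cdot)\}.
\end{equation}
Conversely, every subspace of $D$ with a symmetric bilinear form on it defines a Lagrangian by~\eqref{eq:coord}.

\begin{prp}\label{prp:dist}
Let $X,Y$ be Lagrangians, let $e:=\dim(U_X\cap U_Y)$, and let $\rho$ be the rank of $b_X-b_Y$ on $U_X\cap U_Y$. Then
\begin{equation}\label{eq:dist}
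d(X,Y)=\dim U_X+\dim U_Y-2e+\rho.
\end{equation}
If $e=0$ then $X\cap Y=\Ann(U_X+U_Y)\subset C$.
\end{prp}

\begin{proof}
The kernel of the projection $X\cap Y\to D$ is $\Ann(U_X+U_Y)$. A vector $u\in U_X\cap U_Y$ lies in the image if and only if the functionals $b_X(u,\cdot)$ on $U_X$ and $b_Y(u,\cdot)$ on $U_Y$ have a common extension, that is, if and only if they agree on $U_X\cap U_Y$. So the image has dimension $e-\rho$, and both statements follow.
\end{proof}

\subsection{The three types}

The types are summarized in Table~\ref{tbl:types}. They are not mutually exclusive.

\begin{table}[htbp]
\caption{Types of $r$-equidistant families}\label{tbl:types}
\vskip 1mm
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Type & defined for & largest size\\
\midrule
sunflower & $k\ge r$ & $q^r+1$\\
spherical & $r=2s$, $k\ge 2s$ & $A_q(k,s)$\\
spherical with an apex & $r=2s$, $k\ge 3s$ & $q^{2s}+q^s+2$\\
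\bottomrule
\end{tabular}
\end{table}

\vskip 2mm\noindent
$\boxed{\text{\it Sunflowers}}$ All members contain a fixed $t$-dimensional subspace $P$. Equivalently, the spaces $X/P$ are pairwise transverse Lagrangians in the $2r$-dimensional space $P^{\perp}/P$. Counting vectors shows that there are at most $q^r+1$ of them. Equality holds for the one-dimensional $\FF_{q^r}$-subspaces of $\FF_{q^r}^2$, with the form $\Tr\circ\det$. If $t=0$, every $r$-equidistant family is a sunflower.

\vskip 2mm\noindent
$\boxed{\text{\it Spherical families}}$ Here $r=2s$, and all members have distance $s$ from a fixed Lagrangian $C$, the \emph{centre}. Since $\rho\le e$, Equation~\eqref{eq:dist} shows that two Lagrangians at distance $s$ from $C$ have mutual distance $2s$ exactly when $U_X\cap U_Y=0$. So a spherical family is the same thing as a partial $s$-spread of $D$ with an arbitrary symmetric form on each element. We have
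\begin{equation}\label{eq:spread}
q^{k-s}\le A_q(k,s)\le \frac{q^k-1}{q^s-1},
\end{equation}
with equality on the right if $s$ divides $k$. For the lower bound take the graphs of the maps $x\mapsto\alpha x$, $\alpha\in\FF_{q^{k-s}}$, from a fixed $s$-dimensional subspace of $\FF_{q^{k-s}}$ to $\FF_{q^{k-s}}$.

\begin{clm}\label{clm:centre}
If a spherical family has more than $q^s+1$ members, then its centre is spanned by the pairwise intersections of at most $2r+2$ of them.
\end{clm}

\begin{proof}
By Proposition~\ref{prp:dist} the span of all pairwise intersections is the annihilator in $C$ of $\bigcap_{X\ne Y}(U_X+U_Y)$. Suppose that the latter space contains $v\neq0$, and fix a member $X$ with $v\notin U_X$. Every other $U_Y$ contains a vector of $v+U_X$. These vectors are non-zero, hence distinct for distinct $Y$. So the family has at most $q^s+1$ members, against the hypothesis. Thus the pairwise intersections span $C$. Each has codimension $r$ in $C$, so at most $r+1$ of them are needed.
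\end{proof}

\vskip 2mm\noindent
$\boxed{\text{\it Spherical families with an apex}}$ Here $r=2s$, one member $W$ (the \emph{apex}) has distance $3s$ from a Lagrangian $C$, and all the others have distance $s$ from $C$. For another member $X$, the condition $d(X,W)=2s$ reads $2e-\rho=2s$. Since $e\le s$, it is equivalent to
\begin{equation}\label{eq:apex}
U_X\subset U_W,\qquad b_X=b_W|_{U_X}.
\end{equation}
So the other members correspond to a partial $s$-spread of the $3s$-dimensional space $U_W$. There are at most $q^{2s}+q^s+1$ of them, and a full spread attains this number.

\begin{rmk}\label{rmk:even}
Let $k\ge3$ be odd. The $q^k$ alternating forms $\Tr(\alpha(xy^q-x^qy))$ on $\FF_{q^k}$, for $\alpha\in\FF_{q^k}$, have pairwise differences of rank $k-1$, see~\cite{dg}. If $q$ is even they are symmetric, and so $M_q(k,k-1)\ge q^k$. For $q\geq 4$ this exceeds the size of every family in Table~\ref{tbl:types} with $r=k-1$. Hence both the classification and~\eqref{eq:max} fail in characteristic $2$.
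\end{rmk}

\subsection{From a subfamily to the whole family}

\begin{prp}\label{prp:extend}
Let $q$ be odd, let $\cF$ be $r$-equidistant, and let $\cF'\subset\cF$ have more than $4q^{r-1}$ members.
\begin{itemize}
\item[(1)] If $\cF'$ is a sunflower, so is $\cF$.
\item[(2)] If $\cF'$ is spherical, then $\cF$ is spherical or spherical with an apex.
\end{itemize}
\end{prp}

\begin{proof}
We start with Item~(1). Let $P$ be the $t$-dimensional space contained in all members of $\cF'$, and suppose that $W\in\cF$ does not contain $P$. For $X\in\cF'$ the space $X\cap W$ has dimension $t$ and differs from $P$. Hence $X/P$ meets the $r$-dimensional space $W_P$ non-trivially. The spaces $X/P$ are pairwise transverse, so $|\cF'|\le[r]\le2q^{r-1}$, a contradiction.

For Item~(2) let $C$ be the centre of $\cF'$, and suppose that $W\in\cF$ has distance $j\ne s$ from $C$. For $X\in\cF'$ let $e_X,\rho_X$ be the numbers attached to the pair $X,W$ in Proposition~\ref{prp:dist}. Then
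\begin{equation}
j-s=2e_X-\rho_X,\qquad 0\le\rho_X\le e_X\le s.
\end{equation}
In particular $e_X\ge1$. Moreover $j-e_X=s+e_X-\rho_X\le 2s$, and equality forces $j=3s$. The spaces $U_X\cap U_W$ meet pairwise in zero, so
\begin{equation}
\sum_{X\in\cF'}q^{e_X}\le 2\sum_{X\in\cF'}(q^{e_X}-1)\le 2q^j.
\end{equation}
If $j\neq3s$, every term on the left is at least $q^{j-2s+1}$, and we get $|\cF'|\le2q^{2s-1}$. Hence $j=3s$.

It remains to exclude a second member $W'$ at distance $3s$ from $C$. Condition~\eqref{eq:apex} holds for both $W$ and $W'$, for every $X\in\cF'$. If $U_W\ne U_{W'}$, all the $U_X$ lie in a hyperplane of $U_W$. If $U_W=U_{W'}$, they lie in the zero set of the quadratic form of $b_W-b_{W'}$, which is non-zero because $q$ is odd. In either case they cover at most $2q^{3s-1}$ vectors. Thus $|\cF'|\le 2q^{3s-1}/(q^s-1)\le4q^{2s-1}$, again a contradiction.
\end{proof}

\section{Algebraic families of incident Lagrangians}\label{sec:geometry}

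In this section $V$ is a $2k$-dimensional symplectic space over an algebraically closed field of characteristic different from $2$. Varieties are reduced, and no map is assumed to be separable.

\subsection{The linear span}

We embed $\LG(V)$ in $\PP(\bigwedge^kV)$ and let $p_X$ be a Pl\"ucker vector of $X$. The next lemma extends the remark on incident planes in the introduction of~\cite{og}.

\begin{lmm}\label{lmm:span}
Let $t\ge1$ and let $\cF\subset\LG(V)$ be a set such that $\dim(X\cap Y)\ge t$ for all $X,Y\in\cF$. Let $L$ be the span of the $p_X$ for $X\in\cF$. Then $\dim(X\cap Y)\ge t$ for all $X,Y\in\LG(V)\cap\PP(L)$.
\end{lmm}

\begin{proof}
As $\varphi$ runs through $\bigwedge^{t-1}V^{\vee}$, the contraction $\iota_{\varphi}p_X$ runs through $\bigwedge^{k-t+1}X$. An element of the latter space has zero wedge product with $p_Y$ if and only if its image in $\bigwedge^{k-t+1}(V/Y)$ is zero. Therefore
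\begin{equation}
\dim(X\cap Y)\ge t\iff (\iota_{\varphi}p_X)\wedge p_Y=0\ \text{ for all $\varphi$.}
\end{equation}
These equations are bilinear in $(p_X,p_Y)$. They hold on $\cF\times\cF$, hence on $L\times L$.
\end{proof}

\subsection{The locus of intersections}\label{subsec:locus}

Let $\Theta\subset\LG(V)$ be closed and irreducible. Let $\tau$ be the minimum of $\dim(X\cap Y)$ on $\Theta\times\Theta$, and let $\cU$ be the dense open set where it is attained. The variety
\begin{equation}
\Gamma:=\{(X,Y,z)\mid (X,Y)\in\cU,\ z\in X\cap Y\}
\end{equation}
is a vector bundle of rank $\tau$ over $\cU$, so it is irreducible. We put
\begin{equation}
Z:=\ov{\bigcup_{(X,Y)\in\cU}X\cap Y},\qquad
Q_X:=\ov{\bigcup_{Y\,:\,(X,Y)\in\cU}X\cap Y}\quad (X\in\Theta).
\end{equation}
Then $Z$ is an irreducible cone in $V$, and $Q_X\subset X\cap Z$. Each non-empty $Q_X$ is irreducible, because it is dominated by a vector bundle over an open subset of $\Theta$.

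Let $\cQ\subset\Theta\times V$ be the closure of the image of $\Gamma$ under $(X,Y,z)\mapsto(X,z)$, and define $a$ by
\begin{equation}\label{eq:defa}
\dim\cQ=\dim\Theta+\tau+a.
\end{equation}
The fibre of that image over $X$ is a dense subset of $Q_X$. Hence $a\ge 0$, and
\begin{equation}\label{eq:open}
\Theta^0:=\{X\in\Theta\mid\dim Q_X=\tau+a\}
\end{equation}
is constructible and contains a dense open subset of $\Theta$.

\begin{prp}\label{prp:locus}
With the above notation the following hold:
\begin{itemize}
\item[(1)] $\dim Z=\tau+2a$.
\item[(2)] The tangent space to $Z$ at every smooth point is isotropic. In particular $\tau+2a\le k$.
\end{itemize}
\end{prp}

\begin{proof}
If $(X,z)\in\cQ$ then $z\in X$. Since $\cU$ is symmetric, it follows that $\Gamma$ is the open subset of $\cQ\times_Z\cQ$ defined by the condition $(X,Y)\in\cU$. Let $z\in Z$ be general. The fibre $\cQ_z$ has pure dimension $\dim\cQ-\dim Z$. The fibre $\Gamma_z$ has dimension $\dim\Gamma-\dim Z$ and is a non-empty open subset of $\cQ_z\times\cQ_z$. Thus
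\begin{equation}
2\dim\Theta+\tau-\dim Z=2(\dim\cQ-\dim Z),
\end{equation}
and Item~(1) follows from~\eqref{eq:defa}.

Now let $(X,Y,z)\in\Gamma$ be general, so that $X,Y\in\Theta^0$ and $Z$ is smooth at $z$. Put $T:=T_zZ\subset V$. The Zariski tangent space to $Q_X$ at $z$ has dimension at least $\tau+a$ and lies in $X\cap T$. The same holds for $Y$. The spaces $X\cap T$ and $Y\cap T$ meet inside $X\cap Y$, so their sum has dimension at least $\tau+2a=\dim T$. Hence
\begin{equation}\label{eq:tangent}
T_zZ\subset X+Y\subset z^{\perp},
\end{equation}
where the second inclusion holds because $X$ and $Y$ are isotropic and contain $z$.

Let $\lambda$ be the $1$-form on $V$ given by $\lambda_z(v)=\omega(z,v)$. By~\eqref{eq:tangent} its restriction to the smooth locus of $Z$ vanishes on a dense subset, hence identically. Therefore the restriction of $d\lambda$ vanishes too. In Darboux coordinates $\lambda=\sum(x_i\,dy_i-y_i\,dx_i)$, so $d\lambda=2\omega$. Since $2\neq0$, Item~(2) follows.
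\end{proof}

\section{Large equidistant families}\label{sec:large}

We return to a symplectic space $V$ over $\FF_q$. This section proves the following result.

\begin{thm}\label{thm:main}
For every $r\ge1$ there is an integer $c=c(r)$ with the following property. Let $q>c$ be an odd prime power, let $k\ge r$, and let $\cF$ be an $r$-equidistant family of Lagrangians in $\FF_q^{2k}$ with more than $c\,q^{r-1}$ members. Then one of the following holds:
\begin{itemize}
\item[(a)] $\cF$ is a sunflower.
\item[(b)] $r$ is even and $\cF$ is spherical.
\item[(c)] $r$ is even, $2k\ge3r$, and $\cF$ is spherical with an apex.
\end{itemize}
\end{thm}

The proof is completed in Subsection~\ref{subsec:uniform}. We first allow the constant to depend on $k$.

\subsection{Fixed dimension}

In this subsection the words ``bounded'' and ``large'', and the symbol $O(\cdot)$, refer to constants that depend only on $k$.

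\begin{prp}\label{prp:fixed}
For every $k$ there is an integer $c_0(k)$ such that, for every odd $q$ and every $1\le r\le k$, an $r$-equidistant family with more than $c_0(k)\,q^{r-1}$ members satisfies (a), (b) or (c) of Theorem~\ref{thm:main}.
\end{prp}

We need two lemmas. In both of them $q$ is odd and $\cF$ is $r$-equidistant with $t\ge1$. Varieties are taken over $\ov{\FF}_q$.

\begin{lmm}\label{lmm:cover}
There is a bounded collection of closed irreducible subvarieties $\Theta\subset\LG(V)$ such that:
\begin{itemize}
\item[(1)] each $\Theta$ has bounded complexity and is defined over $\FF_q$;
\item[(2)] any two points of the same $\Theta$ meet in dimension at least $t$;
\item[(3)] the sets $\Theta^0$ defined in~\eqref{eq:open} cover $\cF$.
\end{itemize}
\end{lmm}

\begin{proof}
The linear section $\LG(V)\cap\PP(L)$ of Lemma~\ref{lmm:span} contains $\cF$ and has bounded complexity. Put its irreducible components on a list, and treat each variety $\Theta$ on the list as follows.

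If $\Theta$ differs from its image $\Theta'$ under the Frobenius of $\FF_q$, discard it and add to the list the components of $\Theta\cap\Theta'$. This intersection contains all $\FF_q$-points of $\Theta$. If $\Theta=\Theta'$, keep it and add to the list the components of the closure of $\Theta\setminus\Theta^0$.

In both cases the new varieties have smaller dimension than $\Theta$, so the process stops after at most $\dim\LG(V)+1$ rounds. By Proposition~\ref{prp:complexity} each round produces a bounded number of varieties of bounded complexity. The varieties that we keep satisfy Items~(1) and~(3) by construction, and Item~(2) by Lemma~\ref{lmm:span}.
\end{proof}

Let $\Theta$ be one of these varieties, put $\cF':=\cF\cap\Theta^0$, and assume that $|\cF'|\ge2$. We use the notation of Subsection~\ref{subsec:locus}. Two distinct members of $\cF'$ meet in dimension exactly $t$. So $\tau=t$, and every pair of distinct members of $\cF'$ lies in $\cU$. By Proposition~\ref{prp:locus}, for distinct $X,Y\in\cF'$ we have
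\begin{equation}\label{eq:data}
X\cap Y\subset Q_X\subset X\cap Z,\qquad \dim Q_X=t+a,\qquad \dim Z=t+2a,\qquad 2a\le r.
\end{equation}
The varieties $Z$ and $Q_X$, for $X\in\cF'$, are irreducible and of bounded complexity. They are stable under Frobenius because $\Theta$ and $X$ are.

Let $R_X$ be the set of $\FF_q$-points of $Q_X\times Q_X$. If $q$ is large, Proposition~\ref{prp:points} and the inclusion $Q_X\cap Q_Y\subset X\cap Y$ give
\begin{equation}\label{eq:sizes}
|R_X|\ge\tfrac12\,q^{2t+2a},\qquad |R_X\cap R_Y|\le q^{2t}\quad(X\ne Y).
\end{equation}

\begin{lmm}\label{lmm:count}
Suppose that $a\ge1$ and that $q$ is large. Let $E\subsetneq Z\times Z$ be closed and of bounded complexity. Then the number of $X\in\cF'$ such that $Q_X\times Q_X\subset E$ is $O(q^{2a-1})$.
\end{lmm}

\begin{proof}
Since $Z\times Z$ is irreducible, $\dim E\le 2t+4a-1$. So $E$ has at most $c_1q^{2t+4a-1}$ points over $\FF_q$, for some bounded positive integer $c_1$. Put $n:=4c_1q^{2a-1}+1$. For $q\ge20c_1$ we have $n\le q^{2a}/4$. By~\eqref{eq:sizes}, the union of the sets $R_X$ for any $n$ distinct members of $\cF'$ has at least
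\begin{equation}
\tfrac12\,n\,q^{2t+2a}-n^2q^{2t}\ \ge\ \tfrac14\,n\,q^{2t+2a}\ >\ c_1q^{2t+4a-1}
\end{equation}
elements. Such a union cannot lie in $E$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{prp:fixed}.}
We may assume that $t\ge1$. We may also assume that $q$ is large, because for bounded $q$ we can take $c_0(k)$ larger than the total number of Lagrangians. By Lemma~\ref{lmm:cover} there is a $\Theta$ such that $|\cF|=O(|\cF'|)$. Hence, by choosing $c_0(k)$ large, we can make
\begin{equation}\label{eq:ratio}
|\cF'|/q^{r-1}
\end{equation}
exceed any prescribed bounded quantity. By Proposition~\ref{prp:extend} it suffices to show that $\cF'$ is a sunflower or is spherical.

If $a=0$, then $Z$ is irreducible of dimension $t$ and contains $X\cap Y$ for all distinct $X,Y\in\cF'$. So it equals each of these intersections, and $\cF'$ is a sunflower. From now on $a\ge1$. Consider
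\begin{equation}
E_1:=\{(z,z')\in Z\times Z\mid\omega(z,z')=0\}.
\end{equation}
It contains $Q_X\times Q_X$ for every $X\in\cF'$, because $X$ is isotropic. Since $2a-1\le r-1$ and~\eqref{eq:ratio} is large, Lemma~\ref{lmm:count} forces $E_1=Z\times Z$. In other words,
\begin{equation}\label{eq:isotropic}
\text{the linear span of $Z$ is isotropic.}
\end{equation}
By~\eqref{eq:data} there are two cases.

\vskip 2mm\noindent
$\boxed{2a=r}$ Here $\dim Z=k$, so by~\eqref{eq:isotropic} $Z$ equals its span and is a Lagrangian subspace. It is defined over $\FF_q$. For $X\in\cF'$ we have $\dim(X\cap Z)\ge t+a=k-s$, that is, $d(X,Z)\le s$. Distinct members have distance $2s$, so the triangle inequality gives $d(X,Z)=s$. Thus $\cF'$ is spherical with centre $Z$.

\vskip 2mm\noindent
$\boxed{2a<r}$ We show that this case does not occur. First we prove that $Z$ is a linear subspace. Suppose not. Since $Z$ is a cone, the closed set
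\begin{equation}
E_2:=\{(z,z')\in Z\times Z\mid z+z'\in Z\}
\end{equation}
is then different from $Z\times Z$. By Lemma~\ref{lmm:count}, all but $O(q^{2a-1})$ members $X\in\cF'$ satisfy $Q_X\times Q_X\not\subset E_2$. For such an $X$ the intersection of $E_2$ with the irreducible variety $Q_X\times Q_X$ has dimension less than $2t+2a$, so it has $O(q^{2t+2a-1})$ points over $\FF_q$. By~\eqref{eq:sizes} we get
\begin{equation}
|R_X\setminus E_2|\ge\tfrac14\,q^{2t+2a}.
\end{equation}
The sets $R_X\setminus E_2$ are pairwise disjoint: if $(z,z')\in R_X\cap R_Y$ with $X\ne Y$, then $z+z'\in X\cap Y\subset Z$. They all lie in $Z\times Z$, which has $O(q^{2t+4a})$ points over $\FF_q$. Therefore $|\cF'|=O(q^{2a})=O(q^{r-1})$. This is impossible because~\eqref{eq:ratio} is large.

So $Z$ is a linear subspace defined over $\FF_q$, and it is isotropic by~\eqref{eq:isotropic}. The symplectic space $Z^{\perp}/Z$ has dimension $2(r-2a)>0$. Let $X,Y\in\cF'$ be distinct. Comparing dimensions in~\eqref{eq:data} gives
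\begin{equation}\label{eq:sum}
Z=(X\cap Z)+(Y\cap Z).
\end{equation}
We claim that the reductions $X_Z$ and $Y_Z$ defined in~\eqref{eq:red} are transverse. Let $x\in X\cap Z^{\perp}$ and $y\in Y\cap Z^{\perp}$ satisfy $x-y\in Z$. By~\eqref{eq:sum} we can write $x-y=x'+y'$ with $x'\in X\cap Z$ and $y'\in Y\cap Z$. Then $x-x'=y+y'$ lies in $X\cap Y\subset Z$, and so $x\in Z$. This proves the claim. It follows that $|\cF'|\le q^{r-2a}+1$, which again contradicts the size of~\eqref{eq:ratio}.
\qed

\subsection{Arbitrary dimension}\label{subsec:uniform}

We remove the dependence on $k$ by a symplectic reduction that does not disturb small subfamilies.

\begin{lmm}\label{lmm:faithful}
Let $X_1,\dots,X_m$ be Lagrangians with intersection $P$, so that $X_1+\dots+X_m=P^{\perp}$. Let $I$ be an isotropic subspace with $I\cap P^{\perp}=0$, and let $P'$ be the intersection of the reductions $(X_i)_I$. Then there is an isomorphism of symplectic spaces
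\begin{equation}\label{eq:iso}
(P')^{\perp}/P'\ \cong\ P^{\perp}/P
\end{equation}
which takes $(X_i)_I/P'$ to $X_i/P$ for every $i$.
\end{lmm}

\begin{proof}
Put $S:=P^{\perp}\cap I^{\perp}$. The hypothesis gives $I^{\perp}+P=V$, and hence $X_i=(X_i\cap I^{\perp})+P$. So the map $S\to P^{\perp}/P$ takes $X_i\cap I^{\perp}$ onto $X_i/P$, and it is surjective. Its kernel $P\cap I^{\perp}$ lies in each $X_i\cap I^{\perp}$, so these spaces span $S$.

On the other hand $S\to I^{\perp}/I$ is injective and takes $X_i\cap I^{\perp}$ onto $(X_i)_I$. It therefore identifies $S$ with $\sum_i(X_i)_I=(P')^{\perp}$, and $P\cap I^{\perp}$ with $P'$. Both maps preserve the forms.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Put
\begin{equation}
m:=2r+3,\qquad k_0:=2mr+1,\qquad c:=\max\{5,\ c_0(1),\dots,c_0(k_0)\}.
\end{equation}
If $k\le k_0$ we apply Proposition~\ref{prp:fixed}, so let $k>k_0$. Choose $\cF'\subset\cF$ with exactly $c\,q^{r-1}+1$ members. Since $q>c$, we have $|\cF'|\le q^r$.

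Let $I$ be a uniformly random isotropic subspace of dimension $k-k_0$. The symplectic group is transitive on non-zero vectors, so each of them lies in $I$ with probability at most $q^{-k-k_0}$. There are at most $q^{mr}$ sums of $m$ members of $\cF'$, repetitions allowed, and each has dimension at most $k+mr$. The expected number of non-zero vectors of $I$ that lie in one of these sums is therefore at most
\begin{equation}
q^{mr}\cdot q^{k+mr}\cdot q^{-k-k_0}=q^{-1}.
\end{equation}
Fix an $I$ for which there is no such vector. Then Lemma~\ref{lmm:faithful} applies to every subfamily of $\cF'$ with at most $m$ members.

Applying it to pairs, we see that the $X_I$, for $X\in\cF'$, form an $r$-equidistant family with $|\cF'|$ members in the $2k_0$-dimensional space $I^{\perp}/I$. By Proposition~\ref{prp:fixed}, after deleting at most one member of $\cF'$ this reduced family is a sunflower or is spherical. At least $5q^{r-1}$ members remain. By Proposition~\ref{prp:extend} it is enough to show that $\cF'$ has the same type as its reduction.

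Suppose that the reduced family is a sunflower. Lemma~\ref{lmm:faithful}, applied to triples, shows that any three distinct members of $\cF'$ meet in dimension $k-r$. So the intersection of two fixed members lies in all the others, and $\cF'$ is a sunflower.

Suppose that the reduced family is spherical with centre $C'$. It has more than $q^s+1$ members. By Claim~\ref{clm:centre} there is a subfamily $\cG\subset\cF'$ with at most $2r+2$ members such that $C'$ is spanned by the pairwise intersections of their reductions. Let $C\subset V$ be the span of the pairwise intersections of the members of $\cG$ themselves. Given $X\in\cF'$, apply Lemma~\ref{lmm:faithful} to $\cG\cup\{X\}$. The isomorphism~\eqref{eq:iso} takes $C'/P'$ to $C/P$. Hence $C$ is Lagrangian and $d(X,C)=d(X_I,C')=s$. Since $C$ does not depend on $X$, the family $\cF'$ is spherical.
\qed

\subsection{Consequences}

In this subsection $c(r)$ is the constant of Theorem~\ref{thm:main}.

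\begin{thm}\label{thm:max}
Let $q>c(r)$ be odd and let $k\ge r$. Then $M_q(k,r)$ is given by~\eqref{eq:max}.
\end{thm}

\begin{proof}
We have $c(r)q^{r-1}<q^r$, and there are sunflowers with $q^r+1$ members. So by Theorem~\ref{thm:main}, $M_q(k,r)$ is the largest applicable entry in the last column of Table~\ref{tbl:types}. This settles the case of odd $r$. For $r=2s$ we compare the entries by means of~\eqref{eq:spread}. If $k<3s$ there is no apex, and $A_q(k,s)\le2q^{k-s}<q^r$. If $k=3s$ then $A_q(k,s)=q^{2s}+q^s+1$, and the apex adds one member. If $k>3s$ then $A_q(k,s)\ge3q^{2s}>q^{2s}+q^s+2$.
\end{proof}

\begin{crl}
Let $q>c(r)$ be odd and let $k\ge r$. The largest set of symmetric $k\times k$ matrices over $\FF_q$ whose pairwise differences all have rank $r$ has $q^r$ elements if $r$ is odd or $2k<3r$. It has $A_q(k,r/2)$ elements if $r$ is even and $2k>3r$.
\end{crl}

\begin{proof}
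Such a set is an $r$-equidistant family whose members are transverse to a fixed Lagrangian $H$. If it is a sunflower around $P$, then $H_P$ is transverse to every $X/P$, so there are at most $q^r$ members. The upper bounds now follow as in Theorem~\ref{thm:max}. The first is attained by the forms $\Tr(\alpha xy)$ on $\FF_{q^r}$, bordered by zeros. The second is attained by symmetric matrices of rank $r/2$ whose column spaces form a largest partial spread.
\end{proof}

The next result is Deza's conjecture for Lagrangians, with $[k]+1$ in place of $[k+1]$.

\begin{crl}
Let $q>c(r)$ be odd. An $r$-equidistant family of Lagrangians in $\FF_q^{2k}$ with more than $[k]+1$ members is a sunflower.
\end{crl}

\begin{proof}
We may assume that $r\le k-1$. Then $c(r)q^{r-1}<q^{k-1}\le[k]$, so Theorem~\ref{thm:main} applies. A spherical family has at most $[k]$ members by~\eqref{eq:spread}, and an apex adds one.
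\end{proof}

A \emph{dual hyperoval of rank $k$} is a family of $[k]+1$ subspaces of dimension $k$, any two of which meet in dimension $1$ and any three of which meet in zero.

\begin{crl}
Let $k\ge2$ and let $q>c(k-1)$ be odd. No dual hyperoval of rank $k$ consists of Lagrangian subspaces of $\FF_q^{2k}$.
\end{crl}

\begin{proof}
Such a family is $(k-1)$-equidistant and has more than $q^{k-1}$ members, so Theorem~\ref{thm:main} applies. It is not a sunflower, because three members meet in zero. So there is a centre $C$. Let $X$ be a member at distance $s\ge1$ from $C$. The other $[k]$ members meet $X$ in distinct one-dimensional subspaces, so they cover $X$. But by Proposition~\ref{prp:dist} all of them, except possibly an apex, meet $X$ inside $C$. This is a contradiction, since $X$ has at least $q^{k-1}>1$ one-dimensional subspaces outside $C$.
\end{proof}

\section{Appendix: Varieties of bounded complexity}

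Let $K$ be an algebraically closed field. A constructible subset of a product of affine and projective spaces over $K$ has \emph{complexity at most $n$} if the ambient space has dimension at most $n$ and the set is a Boolean combination of at most $n$ hypersurfaces of degree at most $n$. The following statement is standard; see~\cite{vdds}, and Section~3 and Appendix~A of~\cite{bgt}, where this language is used to study finite sets.

\begin{prp}\label{prp:complexity}
For every $n$ there is an $n'$, independent of $K$, with the following property. Let $S$ have complexity at most $n$, and let $\pi$ be the projection to a product of some of the factors of the ambient space. Then $\ov S$ has at most $n'$ irreducible components. Moreover $\ov S$, its components, $\pi(S)$, and the sets $\{y\mid\dim(S\cap\pi^{-1}(y))=j\}$ have complexity at most $n'$.
\end{prp}

We also use the estimates of Lang and Weil~\cite{lw}.

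\begin{prp}\label{prp:points}
For every $n$ there is an $n'$ with the following property. Let $S$ be a closed subset of an affine space over $\ov{\FF}_q$, of dimension $e$ and complexity at most $n$, and let $S(\FF_q)$ be the set of its points with coordinates in $\FF_q$.
\begin{itemize}
\item[(1)] We have $|S(\FF_q)|\le n'q^e$, whatever the field of definition of $S$.
\item[(2)] If $S$ is irreducible and stable under the Frobenius of $\FF_q$, then $\bigl||S(\FF_q)|-q^e\bigr|\le n'q^{e-1/2}$.
\end{itemize}
\end{prp}

\begin{thebibliography}{99}

\bibitem{brsv} D.~Bartoli, A.-E.~Riet, L.~Storme, P.~Vandendriessche, \emph{Improvement to the sunflower bound for a class of equidistant constant dimension subspace codes}, J.~Geom. 112 (2021).

\bibitem{bdd} A.~Blokhuis, M.~De~Boeck, J.~D'haeseleer, \emph{On the sunflower bound for $k$-spaces, pairwise intersecting in a point}, Des. Codes Cryptogr. 90 (2022).

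\bibitem{bgt} E.~Breuillard, B.~Green, T.~Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. 21 (2011), 774--819.

\bibitem{dg} P.~Delsarte, J.-M.~Goethals, \emph{Alternating bilinear forms over $GF(q)$}, J.~Combin. Theory Ser.~A 19 (1975), 26--50.

\bibitem{deza} M.~Deza, \emph{Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants}, Discrete Math. 6 (1973), 343--352.

\bibitem{vdds} L.~van den Dries, K.~Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984), 77--91.

\bibitem{dgs} J.-G.~Dumas, R.~Gow, J.~Sheekey, \emph{Rank properties of subspaces of symmetric and Hermitian matrices over finite fields}, Finite Fields Appl. 17 (2011), 504--520.

\bibitem{er} T.~Etzion, N.~Raviv, \emph{Equidistant codes in the Grassmannian}, Discrete Appl. Math. 186 (2015), 87--97; arXiv:1308.6231.

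\bibitem{gr} E.~Gorla, A.~Ravagnani, \emph{Equidistant subspace codes}, Linear Algebra Appl. 490 (2016), 48--65; arXiv:1507.01728.

\bibitem{glsv} R.~Gow, M.~Lavrauw, J.~Sheekey, F.~Vanhove, \emph{Constant rank-distance sets of Hermitian matrices and partial spreads in Hermitian polar spaces}, Electron. J.~Combin. 21 (2014), Paper 1.26.

\bibitem{ihr} F.~Ihringer, \emph{A new upper bound for constant distance codes of generators on Hermitian polar spaces of type $H(2d-1,q^2)$}, J.~Geom. 105 (2014), 457--464.

\bibitem{lw} S.~Lang, A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J.~Math. 76 (1954), 819--827.

\bibitem{og} K.~G.~O'Grady, \emph{EPW-sextics: taxonomy}, Manuscripta Math. 138 (2012), 221--272.

\bibitem{she} J.~Sheekey, \emph{Dimensional dual hyperovals in classical polar spaces}, arXiv:1504.04170.

\bibitem{van} F.~Vanhove, \emph{Antidesigns and regularity of partial spreads in dual polar graphs}, J.~Combin. Des. 19 (2011), 202--216.

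\end{thebibliography}
\end{document}
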